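# A Linear Kernel for Two-Page Book Embedding with Few Short Separating Cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganian, Müller, Ordyniak, Paesani and Rychlicki showed that the existence of a two-page book embedding of an $n$-vertex graph can be decided in time $2^{O(\sqrt n)}$. We replace $n$ in the exponent by the number $k$ of vertices that lie on a separating cycle of length three or four. More precisely, the problem has a kernel with $O(k)$ vertices and can be decided in time $2^{O(\sqrt k)}+n^{O(1)}$. The parameter $k$ is at most $n$ and at most four times the feedback edge number, and it can be zero on graphs of arbitrarily large treewidth. Our main tool is a theorem on spanning path systems in triangulated discs that allows any number of terminals.

## 1 Introduction

A two-page book embedding places the vertices of a graph on a line and draws each edge on one side of that line, without crossings. The graphs with such a drawing are the *subhamiltonian* graphs, that is, the subgraphs of planar Hamiltonian graphs [4]. Recognizing them is NP-complete, even among triangulations [23].

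All obstructions involve short separating cycles. Whitney [22] proved that triangulations without separating triangles are Hamiltonian, and Kainen and Overbay [13] extended this to subhamiltonicity of planar graphs. Brinkmann and Zamfirescu [7] showed that polyhedra with at most three 3-cuts are Hamiltonian. These theorems give sufficient conditions, but no algorithm for graphs that narrowly miss them.

The known algorithms exploit other features of the input. Bannister and Eppstein [3] proved fixed-parameter tractability with respect to the treewidth $\mathrm{tw}$. Ganian, Müller, Ordyniak, Paesani and Rychlicki [12] obtained the running times $2^{O(\mathrm{tw})}n^{O(1)}$ and $2^{O(\sqrt n)}$, as well as a kernel linear in the feedback edge number. Later work handles any number of pages under the more restrictive parameters vertex integrity [9] and treedepth [10]. None of these bounds improves on $2^{O(\sqrt n)}$ for a graph of treewidth $\Omega(\sqrt n)$, however few short separating cycles it has.

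**Contribution.** Let $k$ be the number of vertices on separating cycles of length at most four. We prove that two-page book embedding has a kernel with $O(k)$ vertices (Theorem 11). It can therefore be decided in time

$$2^{O(\sqrt k)}+n^{O(1)}.$$

This strengthens both the $2^{O(\sqrt n)}$ bound and the two-page kernel of [12]. We are not aware of an earlier polynomial-time algorithm for every fixed $k$, even for Hamiltonicity of triangulations. Our result concerns the decision problem, and its constants are very large.

The optimality claim in [12] assumed the Exponential Time Hypothesis, which two recent manuscripts refute [2, 16]. The reductions quoted in [12] still exclude time $2^{O(n^{1/2-\varepsilon})}$ under the weaker Satisfiability Hypothesis; see [15]. Since $k\le n$, the exponent $1/2$ in our bound is optimal in the same sense. By the kernel, a future $2^{o(\sqrt n)}$ algorithm would also give time $2^{o(\sqrt k)}+n^{O(1)}$.

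The main step is Theorem 7. It concerns a triangulated disc whose boundary is long and has no local shortcuts. Any family of paths that arrive at such a disc from outside can be closed into one cycle, and this cycle misses only inner vertices that lie inside a cycle of length at most four. Böhme, Harant and Tkáč [6] studied Hamiltonian cycles through mutually distant edges of 5-connected triangulations. The difficulty here is that the terminals may occupy the entire boundary.

We use Tutte cycles one layer at a time, in the tradition of [20, 21]. The kernel combines protrusion replacement [5] with an irrelevant-edge argument in the style of Robertson and Seymour [18]. Its counting step is modelled on the linear isoperimetric inequalities used in graph colouring [17].

One would like to count only separating triangles. We do not achieve this, and Section 6 explains the obstacle.

## 2 Preliminaries

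**Basic Notions.** Graphs are simple unless stated otherwise. A cycle is *short* if it has length three or four. A cycle of a planar graph $G$ is *separating* if some planar drawing of $G$ has vertices on both of its sides. We write $k(G)$ for the number of vertices on short separating cycles. Large square grids, 5-connected triangulations and planar graphs of girth five all have $k(G)=0$.

Choose short cycles one after another, each containing a new vertex. These cycles are independent in the cycle space, so $k(G)$ is at most four times the feedback edge number.

We use the following form of the planar separator theorem.

**Fact 1 ([14]).** Given $r\ge1$ and an $m$-vertex planar graph, one can find in polynomial time $O(m/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices each.

**Book Embeddings and Subhamiltonicity.** SUBHAM is the problem of deciding whether a given graph is subhamiltonian. Non-planar inputs are rejected at once. A *witness* for a planar drawing is a simple closed curve that passes through every vertex and meets the drawing nowhere else. A graph is subhamiltonian if and only if one of its planar drawings has a witness.

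**Fact 2 ([12]).** SUBHAM can be solved in time $2^{O(\sqrt n)}$. A graph is subhamiltonian if and only if all its blocks are.

**SPQR-Trees.** We use the unrooted SPQR-tree of a biconnected planar graph $G$ [11]. A skeleton edge $e$ stands for its *expansion* $\exp(e)\subseteq G$, which meets the rest of $G$ only in the two ends of $e$, its *poles*. The other vertices of $\exp(e)$ are *private*.

The skeleton $S$ of an R-node is simple and 3-connected. Every planar drawing of $G$ arises from the unique embedding of $S$ by drawing each expansion in a thin disc around its edge.

An edge $e$ of $S$ is *removable* if $S-e$ is a subdivision of a simple 3-connected graph.

**Fact 3.** A 3-connected planar graph $S$ with $m\ge6$ vertices has more than $m/4$ removable edges.

*Proof.* Every 3-connected graph with $p\ge5$ vertices has at least $p/2$ edges whose contraction preserves 3-connectivity [1]. Apply this to the dual of $S$, for which $p\ge m/2+2$. Parallel edges created by such a contraction bound faces of length two, since otherwise there would be a 2-cut. Hence the corresponding edges of $S$ are removable. ∎

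**Tutte Cycles.** A *bridge* of a cycle $\Gamma$ is either a chord, or a component of $G-V(\Gamma)$ together with its edges to $\Gamma$. Its vertices on $\Gamma$ are its *attachments*.

**Fact 4 (Three Edge Lemma [19, 20]).** Let $C$ be the outer cycle of a biconnected plane graph. Any three edges of $C$ lie on a cycle $\Gamma$ such that every bridge of $\Gamma$ has at most three attachments, and every bridge containing an edge of $C$ has at most two.

## 3 A Normal Form for Witnesses

We first show that paths can always be closed into one cycle with very little nesting.

**Lemma 5.** For every perfect matching $M$ on $\{1,\dots,2m\}$ there is a non-crossing perfect matching $M'$ such that the multigraph $M\cup M'$ is a single cycle and no three pairs of $M'$ are nested.

*Proof.* Start with $M$. For $i=1,\dots,m-1$, add the pair $\{2i,2i+1\}$ unless these two points are the ends of one current path. A skipped pair remains the pair of ends of a path.

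Let $1=r_0<r_1<\dots<r_{2j+1}=2m$ be the final path ends. The paths join $r_1$ to $r_2$, $r_3$ to $r_4$, and so on. Consequently the remaining path joins $r_0$ to $r_{2j+1}$. Adding $\{r_0,r_1\},\{r_2,r_3\},\dots$ closes a single cycle. These last intervals are disjoint, and all earlier pairs consist of consecutive points. ∎

The next lemma is a variant of the normal form in [12] that treats many curves at once.

**Lemma 6.** Suppose a drawing of a biconnected graph has a witness. Let $\mathcal C$ be a finite set of pairwise non-crossing curves, each joining two vertices inside a face. Then the same drawing has a witness that crosses each curve of $\mathcal C$ at most four times.

*Proof.* Put all curves in general position. In each face take a slightly smaller disc that contains all crossings between the witness and $\mathcal C$. View it as a round disc in which the curves of $\mathcal C$ are straight.

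The parts of the witness outside this disc define a matching $M$ on points of its boundary. Replace the parts inside by straight segments according to the matching $M'$ of Lemma 5. A curve of $\mathcal C$ is crossed only by pairs whose interval contains one of its two ends. There are at most four such pairs. ∎

## 4 Routing Through Taut Discs

A *triangulated disc* is a biconnected plane graph whose inner faces are triangles. Vertices off the outer cycle are *inner*. An inner vertex is *negligible* if it lies strictly inside a short cycle. A connected set of inner vertices is enclosed by a cycle on its neighbours. Hence its vertices are negligible if it has at most four neighbours.

A plane graph with outer cycle $Z$ is *taut* if $|Z|\ge2500$ and any two vertices of $Z$ joined by a path of length $t\le50$ are at distance at most $t$ along $Z$. In particular, $Z$ has no chord.

**Theorem 7.** Let $D$ be a taut triangulated disc with outer cycle $Z$. Let $M$ be a non-empty set of disjoint pairs of vertices of $Z$, called *terminals*. Regard each pair as a new edge. Then the multigraph $D+M$ has a cycle that contains $M$, contains every non-negligible inner vertex, and contains no vertex of $Z$ other than the terminals.

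The proof builds the cycle in layers. An edge of the current layer is *flexible* if we may replace it by a detour, and *rigid* otherwise. With one exception per layer, each new rigid edge uses up two old ones. Tautness then forces almost all rigid edges to disappear within a few layers.

### 4.1 Absorbing Cells and Strips

A set of outer edges *absorbs* a triangulated disc if these edges can be replaced by internally disjoint paths, with the same ends, that run through inner vertices and together contain all non-negligible ones. An edge may be replaced by itself.

**Lemma 8.** Let $\Delta$ be a triangulated disc whose outer cycle $C$ has no chord. Let $R\subseteq E(C)$ consist either of at most three edges, or of four edges of which two are adjacent. Then $E(C)\setminus R$ absorbs $\Delta$.

*Proof.* We may assume that $|R|\ge3$ and that $\Delta$ has an inner vertex. As $C$ has no chord, the inner vertices induce a connected graph, and every vertex of $C$ has an inner neighbour.

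If $|R|=3$, let $\Delta'=\Delta$. Otherwise take $aw,wb\in R$, delete $w$, and replace these two edges by a new edge $ab$, also in $C$ and $R$. The resulting graph $\Delta'$ is biconnected because $\Delta$ is 3-connected. Let $C'$ be its outer cycle, and apply Fact 4 to the three edges of $R$ to obtain $\Gamma$.

Suppose a vertex of $C'$ is not on $\Gamma$. Its bridge has at most two attachments, and walking along $C'$ in both directions finds two attachments on $C'$. No inner vertex is therefore an attachment, so the bridge contains all inner vertices. It then attaches to a third vertex of $\Gamma\cap C'$, a contradiction.

Thus $\Gamma$ contains $V(C')$, and by planarity it visits these vertices in their cyclic order. Its subpaths between consecutive vertices of $C'$ are the required replacements. Every component of uncovered inner vertices has at most three neighbours besides $w$, so its vertices are negligible. ∎

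A *strip* is a triangulated disc whose outer cycle consists of two disjoint induced paths $P,Q$ and two edges joining their ends. Each edge of $Q$ is rigid or flexible, and we require:

- every vertex of $P$ has a neighbour on $Q$;
- if two vertices of $Q$ are joined by a path of length $t\in\{2,3\}$, then at most $t$ rigid edges lie between them on $Q$.

The edges between $P$ and $Q$ are *rungs*. They cut the strip into *cells*. Each cell has a chordless outer cycle containing at most one edge of $P$. An edge of $P$ is *heavy* if its cell contains at least two rigid edges.

**Lemma 9.** The flexible edges of $Q$ and the heavy edges of $P$ together absorb the strip.

*Proof.* We use induction on the number of faces and treat each cell $\Delta$ separately.

If $\Delta$ has no edge of $P$, it has at most two rigid edges. Apply Lemma 8 with $R$ consisting of these edges and the two rungs. If $\Delta$ has a non-heavy edge of $P$, let $R$ consist of that edge, the two rungs, and the rigid edge if there is one.

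Now suppose $\Delta$ has a heavy edge $xy$. The path $Q'=Q\cap\Delta$ has at most three rigid edges. The neighbours of $Q'$ in $\Delta$ form a walk from $x$ to $y$ through inner vertices. Let $P'$ be a shortest $x$–$y$ path in $\Delta-xy$ on these neighbours.

The path $P'$ divides $\Delta$ into a smaller strip between $P'$ and $Q'$, and a disc with chordless outer cycle $P'+xy$. The smaller strip has at most one heavy edge. Absorb it by induction. Absorb the other disc by Lemma 8, with $R$ consisting of $xy$ and that heavy edge, if any. No edge of $P'$ is replaced twice, so we can replace $xy$ by the modified path $P'$. ∎

### 4.2 Defining Walls

From now on $D$, $Z$ and $M$ are as in Theorem 7. It is convenient to unroll $D$ around a central face.

**Lemma 10.** There is an inner face $\omega$, at distance at least $24$ from $Z$, with the following property. In the universal cover of the annulus $D\setminus\omega$, identify the lift of $Z$ with $\mathbb Z$. Then a walk of length $t\le24$ from $i\in\mathbb Z$ to $j\in\mathbb Z$ satisfies $|i-j|\le t$.

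*Proof.* Take a breadth-first forest rooted at $V(Z)$, and let $\pi(x)$ be the root of $x$. The inner faces form a tree, with adjacency across the non-forest inner edges. Attach a leaf for every edge of $Z$. Choose $\omega$ so that each branch at $\omega$ contains at most half of these leaves.

Let $xy$ be a non-forest edge. The leaves that it separates from $\omega$ form a path $Z(xy)\subseteq Z$ from $\pi(x)$ to $\pi(y)$, possibly of length zero. In the annulus this path is homotopic to the walk formed by $xy$ and the two forest paths. Its length is at most $|Z|/2$, so it is a shortest path within $Z$. If $x$ and $y$ have depth at most $24$, tautness gives $|Z(xy)|\le49$.

The paths $Z(e)$ for the non-forest edges $e$ of $\omega$ cover $Z$. Hence some vertex of $\omega$ has depth at least $25$, and all have depth at least $24$.

Finally, the given walk is homotopic to a concatenation of at most $24$ paths $Z(xy)$ of length at most $49$. So $|i-j|\le1176\le|Z|/2$. Thus $|i-j|$ is the distance along $Z$, which is at most $t$ by tautness. ∎

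We picture the cover with $\mathbb Z$ at the bottom. A *translate* is an image under a deck transformation. Every operation is performed on all translates at once, and so takes place in $D$.

We maintain a *wall* $W$ and a subgraph $F$ of $D+M$ with the following properties.

- $W$ is the lift of a cycle around $\omega$ and has no chord above it. Each of its edges is rigid or flexible.
- $F$ is a cycle or a union of disjoint paths. It contains $M$, all flexible edges, and all non-negligible inner vertices on or below $W$. It contains nothing above $W$ and no non-terminal vertex of $Z$.
- Each $x\in V(W)$ has a *level* $h(x)\le6$ and a *foot* in $\mathbb Z$ at distance at most $h(x)$ from $x$. The feet are non-decreasing along $W$.

Initially $W=\mathbb Z$ and $F=M$, all edges are rigid, and all levels are zero.

A *$t$-link* is a pair of wall vertices joined by a walk of length at most $t$ on or above $W$. Let $\rho(a,b)$ be the number of rigid edges between $a$ and $b$ on $W$. Lemma 10 gives:

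$$\text{for } t\le12, \text{ the feet of a } t\text{-link differ by at most } t+12. \tag{1}$$

**Advancing the Wall.** Let $u,v\in V(W)$ be ends of paths of $F$. Suppose that the subpath $W[u,v]$ has at least two edges and is disjoint from its translates. Put $Q=W[u,v]-\{u,v\}$, and assume:

- **(A1)** every $t$-link with $t\in\{2,3\}$ has $\rho\le t$;
- **(A2)** no vertex above $W$ has neighbours in two translates of $Q$.

As $W$ has no chord, the neighbours of $Q$ above $W$ form, with $u$ and $v$, a walk from $u$ to $v$. Let $P$ be a shortest $u$–$v$ path above $W$ on these vertices. By (A2) the translates of $P$ are disjoint, and so are the discs below them. By (A1) the disc between $P$ and $Q$ is a strip.

Add $P$ to $F$ and make the replacements of Lemma 9. Obtain $W^+$ from $W$ by replacing $W[u,v]$ with $P$. Declare the heavy edges of $P$ rigid and its other edges flexible.

Call the interior vertices of $P$ *new*. A new vertex $x$ receives the foot of its leftmost neighbour $\hat x$ on $Q$, and a level larger than all levels on $Q$. For other vertices put $\hat x=x$. The following hold for $a$ to the left of $b$ on $W^+$.

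- **(B1)** If $a,b$ is a $t$-link of $W^+$ with $j$ new ends, then $\hat a,\hat b$ is a $(t+j)$-link of $W$.
- **(B2)** Each heavy edge between $a$ and $b$ has in its cell two rigid edges of $W$ that lie between $\hat a$ and $\hat b$. They belong to a translate of $Q$, and they are different for different heavy edges.

It remains to remove the chords above $W^+$. In every application, each chord will span one or two rigid edges. Take an innermost chord and absorb the disc below it by Lemma 8, using the flexible edges it spans. Then replace the spanned subpath by the chord, declared rigid. Repeating this gives a wall and does not increase $\rho$ between surviving vertices.

### 4.3 Joining the Terminals

Number the terminals along $Z$ and take $M'$ from Lemma 5. Set aside one outermost pair of $M'$. Among the other pairs, we first join those with no pair nested inside, using level $1$. We then join the rest, using level $2$.

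The reserved pair is joined last, using level $3$. For it we choose consecutive lifts $u<v$ with $v-u\ge|Z|/2$.

If the two terminals of a pair are adjacent on $W$, we add their edge to $F$. Otherwise we advance the wall between them. We maintain two invariants:

- **(I1)** both wall edges at a terminal that has not yet been joined are rigid;
- **(I2)** every $t$-link $a,b$ with $t+h(a)+h(b)\le24$ has $\rho(a,b)\le t$.

Both hold initially, by Lemma 10. Invariant (I2) gives (A1). It also gives (A2), because by (I1) at least three rigid edges lie between two translates of $Q$.

To verify (I2) for $W^+$, consider such a $t$-link $a,b$, with $t\ge1$ and $j$ new ends. By (B1), at most $t+j$ rigid edges of $W$ lie between $\hat a$ and $\hat b$. If $a$ and $b$ lie on the same translate of $P$, then (B2) gives

$$\rho(a,b)\le\lfloor t/2\rfloor+1, \tag{2}$$

which is at most $t$.

Otherwise, each new end accounts for a first or last edge of a translate of $W[u,v]$ that lies between $\hat a$ and $\hat b$. This edge is rigid by (I1), is not counted in (B2), and leaves the wall. Hence $\rho(a,b)\le(t+j)-j=t$.

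A chord of $W^+$ has a new end, and its other end is not on the same translate of $P$. It therefore spans a rigid edge at a translate of $u$ or $v$. By (I2) it spans exactly one rigid edge. Removing it thus preserves both invariants and removes no terminal that has yet to be joined.

After the last pair, $F$ is a cycle. Call the resulting wall $W_1$, and put $\xi=(u+v)/2$ for the last pair. Wall vertices with feet within $100$ of $\xi$ lie on the last path $P$.

### 4.4 Eliminating the Rigid Edges

We now construct walls $W_2,W_3,W_4$, using levels $4,5,6$. For $i=1,2,3$ we have the following invariant, which was just proved for $i=1$.

- **(I3)** Every $t$-link of $W_i$ with $t\le12-2i$ has $\rho\le t$. It also satisfies (2) if $i\ge2$, or if both of its feet are within $100$ of $\xi$.

The *shadow* of a vertex above $W_i$ is the subpath between its leftmost and rightmost neighbours on $W_i$. By planarity, any two shadows are nested or edge-disjoint. By (1), their lengths are bounded.

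Call a wall vertex *exposed* if it is interior to no shadow. Two consecutive exposed vertices are either adjacent on the wall or the ends of a maximal shadow. In particular, their feet differ by at most $14$.

Take four consecutive exposed vertices with feet within $60$ of $\xi$. Suppose all wall edges at these vertices are rigid. Each consecutive pair is then joined by one rigid edge, or by a path of length two that spans at least two rigid edges. Concatenating gives a $t$-link with $3\le t\le6$ and $\rho\ge t$. This contradicts (2).

Hence there is a flexible edge $pq$ with an exposed end and with feet within $75$ of $\xi$. Let $p$ be its left end. Delete $pq$ from $F$, and advance from $q$ to the next translate of $p$. Condition (A1) follows from (I3), and (A2) holds because $p$ or $q$ is exposed. Then $F$ is again a cycle. In $W^+$ we declare $pq$ rigid and call its translates *seams*.

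Let $a,b$ be a $t$-link of $W^+$ with $t\le10-2i$. By (1), the number $\sigma$ of seams between $a$ and $b$ is $0$ or $1$. If $\sigma=0$, then (B1), (B2) and (I3) give (2).

If $\sigma=1$, translate the link so that its seam is $pq$. The feet of $\hat a$ and $\hat b$ are then within $100$ of $\xi$. So whenever $\sigma=1$ or $i\ge2$, we may apply (2) to the $(t+2)$-link $\hat a,\hat b$. With (B2) this yields

$$\rho(a,b)\le\sigma+1+\lfloor t/4\rfloor. \tag{3}$$

Every chord of $W^+$ spans a seam, and by (3) it spans at most two rigid edges. We remove the chords, letting each one take over the role of the seam it spans. This gives $W_{i+1}$.

For $t\ge2$, (3) implies (2). For $t=1$, (2) holds because there are no chords. Thus (I3) is maintained.

By (3), a $3$-link of $W_3$ spans two rigid edges only if it spans a seam. The third advance therefore creates at most one heavy edge per period. So $W_4$ projects to a cycle of $D$ with at most two rigid edges and no chord inside. By Lemma 8, its flexible edges absorb its interior. The resulting cycle $F$ proves Theorem 7. ∎

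## 5 A Linear Kernel for SUBHAM

This section proves our main result.

**Theorem 11.** There is a polynomial-time algorithm that, given a planar graph $G$, outputs a graph with $O(k(G)+1)$ vertices which is subhamiltonian if and only if $G$ is.

A triangulation is Hamiltonian exactly when it is subhamiltonian. Fact 2 therefore gives the following.

**Corollary 12.** SUBHAM, and in particular Hamiltonicity of planar triangulations, can be decided in time $2^{O(\sqrt{k(G)})}+n^{O(1)}$.

An *instance* is a pair $(G,X)$ in which $G$ is biconnected and planar, and $X\subseteq V(G)$ contains all vertices of all short separating cycles. Two instances are *equivalent* if both graphs are subhamiltonian or neither is. We shrink $G$ by two rules while keeping $X$ fixed.

### 5.1 Replacing Pieces with a Small Boundary

The first rule is protrusion replacement [5].

**Lemma 13.** There is a non-decreasing function $f$ with the following property. Let $(G,X)$ be an instance and let $A\subseteq V(G)\setminus X$ have at most $\theta$ neighbours. Then $A$ and its incident edges can be replaced by at most $f(\theta)$ vertices and their incident edges, so that the result is an equivalent instance. For bounded $|A|$ and $\theta$, the replacement is given by a finite table.

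*Proof.* Subhamiltonicity is expressible in monadic second-order logic [3], and so are planarity and biconnectivity.

A cycle of a biconnected planar graph is separating if and only if its bridges can be split into two classes such that no two bridges in one class overlap and each class contains a bridge that is not a chord. Hence being an instance is also expressible.

Consider graphs with at most $\theta$ labelled, pairwise non-adjacent boundary vertices. Call two of them interchangeable if exchanging them changes neither of these two properties, in any context containing $X$. This relation has finitely many classes [8, 5]. Use a smallest representative of each class. ∎

Let $K$ be a large constant, fixed at the end. An instance is *reduced* if it has no set $A$ as above with $\theta\le K$ and $f(\theta)<|A|\le K$. Trying all sets of at most $K$ vertices reduces an instance in polynomial time. Put $g=f(2)$.

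### 5.2 Deleting an Edge Inside a Taut Face

Let $S$ be the skeleton of an R-node of an instance $(G,X)$. An edge of $S$ is *marked* if its expansion has a private vertex in $X$ or more than $g$ private vertices. A vertex of $S$ is *marked* if it is in $X$ or is an end of a marked edge.

Extend $S$ to a triangulation $T$ by adding *auxiliary* edges. Each auxiliary edge has weight $5$. The weight of an unmarked edge $e$ of $S$ is the distance between its poles in $\exp(e)$, which is at most $g+1$.

Let $H$ be a connected subgraph of $T$ and let $\Omega$ be a face of $H$. An *angle* of $\Omega$ is an occurrence of a vertex on its boundary walk.

A *crosscut* is a path or cycle of $S$ that leaves $H$ at one angle of $\Omega$, runs inside $\Omega$, and returns at another angle. These two angles divide the boundary walk into two parts. The smaller of their weights is the *span* of the crosscut. A *shortcut* is a crosscut whose weight is at most $50$ and is less than its span. An edge is *pinned* if it lies on a crosscut of weight two and span two.

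We call $\Omega$ *good* if:

1. it contains no marked vertex, and no marked edge lies in it or on its boundary;
2. its boundary walk has weight at least $2500$, and it has no shortcut;
3. some vertex of $S$ lies in $\Omega$, and another lies outside its closure.

Given a good face and any drawing of $G$, we trace the boundary of $\Omega$ as follows. For an edge $e$ of $S$, follow a shortest path between the poles in $\exp(e)$. Draw each auxiliary edge in the corresponding face of $G$, and subdivide it by four *dummy* vertices.

Cutting along this closed walk gives a plane graph $D_0$ with outer cycle $Z$. A vertex that occurs several times on the walk has several copies on $Z$. No inner vertex of $D_0$ is in $X$.

**Lemma 14.** The graph $D_0$ is biconnected and taut, and none of its short cycles encloses a vertex. The number of pinned edges in $\Omega$ is at most twice its number of angles.

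*Proof.* Since $G$ is biconnected, every inner vertex has two paths to $Z$ that share only their first vertex. Hence $D_0$ is biconnected.

For tautness it suffices to consider paths that meet $Z$ only in their ends. Suppose such a path starts inside the expansion of a boundary edge. It then stays in that expansion, on one side of the chosen shortest path. So it is at least as long as the part of $Z$ between its ends. Any other such path gives a crosscut whose weight is at most the length of the path, and there are no shortcuts.

A short cycle $C$ of $D_0$ contains no dummy vertex. As $Z$ has no chord, $C$ contains an inner vertex $x$. Two copies of one vertex on $C$ would both be adjacent to $x$, giving parallel edges in $G$. Hence $C$ is a cycle of $G$. If it enclosed a vertex, it would be separating by condition 3. This is impossible because $x\notin X$.

A crosscut of weight two and span two gives a path $u^-zu^+$ in $D_0$, where $z$ is inner and $u^-,u,u^+$ are consecutive on $Z$. Suppose two such crosscuts join the same angles, with middle vertices $z$ and $z'$. Then one of the cycles $u^-uu^+z$ and $u^-uu^+z'$ encloses a vertex. So there is at most one such crosscut for each pair of angles at distance two, and it has at most two edges. ∎

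The next lemma is our second rule.

**Lemma 15.** Let $e$ be a removable edge of $S$ that lies inside a good face and is not pinned. Obtain $G'$ by deleting the edges and private vertices of $\exp(e)$. Then $(G',X)$ is an instance equivalent to $(G,X)$.

*Proof.* Since $S-e$ subdivides a simple 3-connected graph, $G'$ is biconnected, and every drawing of $G'$ induces the unique embedding of $S-e$. The ends of $e$ therefore share a face, and the drawing extends to a drawing of $G$. Separating cycles of $G'$ are thus separating in $G$, so $(G',X)$ is an instance.

If $G$ is subhamiltonian, so is $G'$. Conversely, take a drawing of $G'$ with a witness, extend the drawing to $G$, and form $D_0$. By Lemma 6 we may assume that the witness crosses the auxiliary boundary edges only at dummy vertices.

*Triangulating $D_0$.* In each inner face $v_1\dots v_s$ of $D_0$, insert a ring $p_1q_1\dots p_sq_s$. Join $p_i$ to $v_i$, and join $q_i$ to $v_i$ and $v_{i+1}$. Insert $s$ further concentric rings of length $2s$, joining the $j$th vertex of each to the $j$th and $(j+1)$st vertices of the previous ring. Finally add a centre adjacent to the last ring. Call the resulting triangulated disc $D$.

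A path through one of these fillings is at least as long as the distance between its ends along the face. Hence $D$ is taut.

A path of length at most three through a filling joins adjacent vertices of the face. We can replace it by their edge without passing over a vertex of $D_0$. A cycle contained in one closed face encloses no vertex of $D_0$. So by Lemma 14, no vertex of $D_0$ is negligible in $D$.

*Choosing the terminals.* Inside $Z$ the witness consists of arcs with ends on $Z$. Keep each arc that joins two consecutive vertices of $Z$ without visiting another vertex, and redraw it next to their edge. Delete all other arcs. By condition 3, at least one arc is deleted.

The *demand* of a vertex of $Z$ is the number of deleted arc ends at it. While a vertex of demand two has a neighbour on $Z$ of positive demand, join the two next to their edge and decrease both demands. This closes no cycle, because the first vertex was isolated.

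The vertices of demand one are the terminals. Let $M$ pair two terminals if they are the ends of one remaining curve. Such a curve may be a single vertex with two copies on $Z$. By condition 3, $M$ is non-empty.

*Vertices of demand two.* Let $u$ still have demand two. Its neighbours $u^-,u^+$ on $Z$ have demand zero. We claim that they have no common neighbour $z\ne u$ in $D$.

Such a vertex $z$ would be an inner vertex of $D_0$. If the path $u^-zu^+$ used an edge of $\exp(e)$, then $e$ would be pinned. Hence the cycle $u^-uu^+z$ belongs to $G'$, and by Lemma 14 it encloses no vertex. The two arcs at $u$ start inside this cycle and lead directly to distinct vertices among $u^-,z,u^+$. One of them was therefore kept, contradicting the demand of $u$.

For each such $u$, add a new outer vertex $u'$ adjacent to $u^-,u,u^+$. Call the result $D^+$. It is taut, because contracting the edges $uu'$ recovers $D$ and its outer cycle.

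Consider a short cycle through $u'$. If it contains $u^-u'u^+$, then by the claim its fourth vertex is $u$, and it encloses nothing. Otherwise it can be shortened across a triangular face at $u'$. Hence neither the vertices of demand two nor the inner vertices of $D_0$ are negligible in $D^+$.

*Completing the witness.* Apply Theorem 7 to $D^+$ and $M$. The resulting paths avoid the vertices $u'$, so they lie in $D$. They contain all inner vertices of $D_0$ and all vertices of demand two, and they avoid the vertices of demand zero. Push them slightly off the edges of $D_0$. Together with the remaining curves they form a witness for $G$. ∎

### 5.3 Handling R-nodes

We now show that the second rule applies to every large skeleton with few marked vertices.

**Lemma 16.** There is a constant $c$ such that the following holds for all sufficiently large $K$. Suppose an R-node skeleton $S$ of a reduced instance has $\mu$ marked vertices and $m>c(\mu+1)$ vertices. Then an edge satisfying Lemma 15 can be found in polynomial time.

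*Proof.* The constants are chosen in the order $\theta$, $d=2f(2\theta)+2$, $r$, $c$, $K$.

*A sparse connected subgraph.* We first show that every ball of radius $d$ in $T$ without marked vertices has at least $\theta d$ vertices. Suppose it has fewer. All its layers are non-empty, because $m>\theta d$. Some layer $i>d/2$ has fewer than $2\theta$ vertices.

Let $A$ consist of the earlier layers and the private vertices of the edges of $S$ incident with them. Then $A$ avoids $X$, has at most $2\theta$ neighbours, and satisfies
$$f(2\theta)<|A|\le(1+3g)\theta d\le K.$$
This is impossible in a reduced instance.

Let $U$ be a maximal set of vertices with pairwise distances greater than $2d$ in $T$. The balls of radius $d$ around them are disjoint, so $|U|\le m/(\theta d)+\mu$. Every vertex is within distance $2d$ of $U$. Hence $U$ lies in a connected subgraph with at most $5d|U|$ edges.

Apply Fact 1 to the dual of $T$ to obtain a set $Y$ of faces. Add to $Y$ both faces at each marked edge and one face at each marked vertex. Then $|Y|=O(m/\sqrt r+\mu)$.

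For each face in $Y$, add its three edges and a shortest path to $U$ to the connected subgraph. Call the result $H_0$. For large $r$ and $c$,
$$|E(H_0)|\le 5d|U|+(2d+3)|Y|\le 6m/\theta.$$
Every face of $H_0$ consists of at most $r$ faces of $T$. Every face of $H_0$ outside $Y$ satisfies condition 1.

*Adding shortcuts.* While a face outside $Y$ has a shortcut, add the shortcut. Let $H$ be the final graph. Each step splits a face of weight $L$ into faces of weights $L_1,L_2<L$ with $L_1+L_2\le L+100$.

Define $\gamma(L)=2^L$ for $L\le101$, and $\gamma(L)=2^{101}(L-100)$ for $L\ge101$. Then $\gamma(L_1)+\gamma(L_2)\le\gamma(L)$. This is immediate if $L\le101$ or if both $L_i\ge101$. In the remaining case the left side is at most $2^{101}+\gamma(L-1)=\gamma(L)$.

A face of weight $L$ is therefore split fewer than $2^{101}L$ times. Each split adds at most $50$ edges. So $|E(H)|\le c_1|E(H_0)|$, where $c_1$ depends only on $g$.

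*Counting edges.* A face of $H$ of weight less than $2500$ contains at most $f(2500)$ vertices of $S$. Indeed, these vertices and the private vertices of their incident edges form a set that avoids $X$, has at most $2500$ neighbours, and has size at most $3r(1+g)\le K$.

Since $m>3r$, every other face that contains a vertex of $S$ is good. By Euler's formula, a face that is not good and has $a$ angles contains at most $3(f(2500)+a)$ edges of $S$.

Now count the edges of $S$ that belong to $H$, lie inside a face that is not good, or are pinned. By the above and Lemma 14, there are at most $c_2|E(H_0)|\le6c_2m/\theta$ of them. Here $c_2$ depends only on $g$ and $f(2500)$.

Choose $\theta>24c_2$. By Fact 3, some removable edge is not among those counted, and it satisfies Lemma 15. All steps take polynomial time. ∎

### 5.4 Putting Everything Together

Apply the rules of Lemmas 13 and 16 until the instance is reduced and Lemma 16 applies to no R-node. Each step decreases the number of vertices, or keeps it and decreases the number of edges. The process therefore takes polynomial time.

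**Lemma 17.** If $K$ is large enough, the final instance $(G,X)$ has $O(|X|+1)$ vertices.

*Proof.* We first show that an expansion with no private vertex in $X$ has at most $g$ private vertices. Take a minimal counterexample. It is the union of the expansions of all but one of the edges of some skeleton, and each of these has at most $g$ private vertices.

If that skeleton belongs to an R-node, only the two poles can be marked. So it has at most $3c$ vertices, and the counterexample has at most $3c(1+3g)\le K$ private vertices. For an S-node or a P-node, unite consecutive expansions until the union first has more than $g$ vertices besides its two poles. It then has at most $2g+1$ such vertices. In both cases the instance would not be reduced.

Assign each vertex of $X$ to an S-, P- or R-node whose skeleton contains it. Let $\mathcal B$ be the smallest subtree containing these nodes, or any single such node if $X=\emptyset$. For $b\in\mathcal B$, let $w(b)$ be one plus its degree in $\mathcal B$ plus the number of vertices assigned to it.

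Call an edge of the skeleton of $b$ *main* if it corresponds to an edge of $\mathcal B$. The other expansions have no private vertex in $X$. Any vertex of $X$ in the skeleton is assigned to $b$ or is a pole of a main edge.

The *part* of $b$ consists of its skeleton vertices and the private vertices of its non-main edges. It has $O(w(b))$ vertices, with a constant independent of $K$:

- For an R-node, $\mu\le2w(b)$, and Lemma 16 does not apply.
- For a P-node, the non-main edges have at most $g$ private vertices in total, by the union argument above.
- For an S-node, the main edges and the vertices of $X$ cut the skeleton into $O(w(b))$ paths. The same argument applies to each path.

The nodes that have an assigned vertex, or have degree different from two in $\mathcal B$, have total weight $O(|X|+1)$. The remaining nodes form $O(|X|+1)$ paths.

Consider $j$ consecutive nodes on one of these paths. Take the union of their parts and remove the poles of the two outermost main edges. The resulting set avoids $X$, has at most four neighbours, and has $O(j)$ vertices. It has at least $\lfloor j/2\rfloor-2$ vertices, because no two P-nodes are adjacent and every other node contributes a new vertex.

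For $j=2f(4)+8$ and large $K$, this is impossible in a reduced instance. Hence all these paths have bounded length. The parts cover $V(G)$, which proves the lemma. ∎

*Proof of Theorem 11.* By Fact 2 we can treat the blocks separately and ignore those with at most two vertices. For a block $B$, let $X_B$ be the set of vertices on its short separating cycles. It can be computed in polynomial time by the bridge criterion in the proof of Lemma 13. These cycles are also separating in $G$.

Shrink $(B,X_B)$ to $O(|X_B|+1)$ vertices by Lemma 17. If $X_B=\emptyset$, solve the resulting constant-size instance directly. We then discard the block, or output a fixed no-instance.

Every other block has $|X_B|\ge3$. The blocks can be ordered so that each meets the union of the earlier ones in at most one vertex. Hence $\sum_B|X_B|\le\frac32k(G)$. The disjoint union of the shrunken blocks is the required graph. ∎

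## 6 Concluding Remarks

In view of Whitney's theorem, the natural target is an algorithm with running time $2^{O(\sqrt s)}n^{O(1)}$, where $s$ counts only the separating triangles. We have neither proved nor disproved this. We also do not know whether the problem is polynomial for every fixed $s$.

Our method cannot reach this target, because the length four in the definition of negligible vertices is best possible. Take a large grid with $m\times m$ cells, and add in each cell a vertex adjacent to its four corners. This disc is taut, and no triangle encloses a vertex. The $m^2$ added vertices are pairwise non-adjacent. A path between two terminals that avoids the rest of the boundary can therefore visit at most $(m-1)^2+1$ of them. Separating 4-cycles thus impose counting constraints across arbitrarily large regions, and an algorithm for the parameter $s$ would have to keep track of these constraints.

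It would also be useful to replace the finite tables of Lemma 13 by explicit rules with moderate constants.
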